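# Secure Network Coding for Single-Source Multiple Unicast: The Capacity Region for Any Number of Sinks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study secure multiple unicast over a directed acyclic network with unit-capacity edges. One source node sends an independent message to each of $m$ sink nodes with zero error, and a wiretapper who observes any $r$ edges must learn nothing about the messages. Agarwal, Cardone and Fragouli proved a cut-set outer bound for this model. They showed that it is tight for two sinks and for certain separable networks, and left the general case open. We prove that the bound is the secure capacity region for every network, every $m$ and every $r$.

This follows from a stronger result. At every rational rate tuple that the network supports, a single linear code minimizes the worst-case leakage simultaneously for all subsets of the messages and all numbers of wiretapped edges, and the minimum has a closed form. The proof combines Rado's theorem with a method that Bai, Guang and Yeung developed for secure function computation. We then give a deterministic polynomial-time construction for every integer point of the capacity region, in which each sink also learns nothing about the messages of the other sinks. Finally, we determine the minimum key rate at every rational point of the region.

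## I. Introduction

In *secure multiple unicast*, a source node $\sigma$ of a directed acyclic graph holds $m$ independent messages and a private random key. Two requirements are imposed: i) the $i$th sink node $\rho_i$ recovers the $i$th message with zero error; and ii) the symbols on any $r$ edges are independent of all the messages taken together. The integer $r$ is called the *security level*. For $r=0$, the capacity region is given by the cut-set bound [5]. If all the sinks instead demand the same message, we obtain the wiretap network of Cai and Yeung [4], whose capacity is the smallest minimum cut minus $r$ (see also [6], [7]).

Agarwal, Cardone and Fragouli [1] posed the problem of finding the secure capacity region when the sinks demand different messages. They proved that the rates must satisfy

$$
\sum_{i\in A}R_i\le\big(\operatorname{mincut}(\sigma,\rho_A)-r\big)^+\qquad\text{for every nonempty }A\subseteq\{1,\dots,m\},\tag{1}
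$$

where $\rho_A=\{\rho_i:i\in A\}$ and $x^+=\max\{x,0\}$. They showed that (1) is tight for $m=2$. For *separable* networks, which split into edge-disjoint multicast subnetworks, they also proved tightness when $r=1$, when $m=3$, and under a special condition on the minimum cuts [2]. For general networks they gave a polynomial-time scheme that is suboptimal. To our knowledge, the region was not known even for three sinks and one wiretapped edge. The difficulty is that (1) charges for the key only once in each cut, although every sink has to remove the key from what it receives.

We settle this problem using an idea from a different model. Bai, Guang and Yeung [3] study a single sink that computes the sum of the messages of several sources while the sum is hidden from a wiretapper. They begin with a network code that has no security. They then choose the linear forms to be protected *inside* the space received by the sink and *away from* the spaces seen by the wiretapper, and make these forms the desired values by a change of basis at the sources. We make this choice at all $m$ sinks at once. The choices now compete with each other, and Rado's theorem [11] shows that the only obstructions are the cuts in (1).

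The paper is arranged as follows.

- Section II sets up the model. We also allow additional sinks that demand all the messages.
- Section III gives cut-set lower bounds on the leakage and on the key rate.
- Section IV expresses the leakage of a linear code as the dimension of an intersection of subspaces.
- Section V constructs one code that meets all the leakage bounds at once (Theorem 3). It follows that (1) is the secure capacity region (Theorem 4). We also obtain the region when different sets of messages have different security levels.
- Section VI gives a deterministic polynomial-time construction that also keeps the messages private among the sinks (Theorem 6). From it we obtain the minimum key rate (Corollary 8).
- Section VII compares these constructions with earlier ones, and Section VIII concludes.

## II. Preliminaries

### A. A Model for Secure Multiple Unicast

Let $\mathcal G=(\mathcal V,\mathcal E)$ be a finite directed acyclic graph, possibly with parallel edges. Each edge carries one symbol of a fixed finite field $\mathbb F_q$ per use. We write $\operatorname{In}(v)$ for the set of edges entering a node $v$.

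The network $\mathcal N$ consists of $\mathcal G$, a source $\sigma$ without input edges, sinks $\rho_1,\dots,\rho_m$, and a possibly empty set $T$ of further nodes called *multicast sinks*. No sink of either kind has output edges. The sink $\rho_i$ demands the $i$th message, and each node of $T$ demands all the messages. The model of [1] is the case $T=\emptyset$.

Put $[m]=\{1,\dots,m\}$. For a node set $D$, let $\operatorname{mincut}(\sigma,D)$ be the least number of edges whose removal leaves no path from $\sigma$ to $D$. Define $c(\emptyset)=0$ and, for nonempty $A\subseteq[m]$,

$$
c(A)=\min\Big\{\operatorname{mincut}(\sigma,\rho_A),\ \min_{\tau\in T}\operatorname{mincut}(\sigma,\tau)\Big\}.
$$

The second term is omitted if $T=\emptyset$. The function $c$ is nondecreasing.

### B. Secure Network Codes

A *code* of block length $n$ has independent messages $\mathbf M_1,\dots,\mathbf M_m$, with $\mathbf M_i$ uniform on $\mathbb F_q^{\ell_i}$, and a finite random variable $\mathbf K$, the *key*, that is independent of them. Each edge $e$ carries a vector $\mathbf Y_e\in\mathbb F_q^n$. If $e$ leaves $\sigma$, then $\mathbf Y_e$ is a function of the messages and the key. Otherwise it is a function of the vectors entering the tail of $e$. Thus, as in [1], only the source uses randomness.

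We write $\mathbf M_A=(\mathbf M_i:i\in A)$, $\mathbf M=\mathbf M_{[m]}$ and $\mathbf Y_W=(\mathbf Y_e:e\in W)$. Logarithms are to the base $q$. The *rate* of the code is $R=(R_1,\dots,R_m)$ with $R_i=\ell_i/n$, and $R_A=\sum_{i\in A}R_i$. Its *key rate* is $H(\mathbf K)/n$. For $S\subseteq[m]$ and an integer $w\ge0$, its *leakage* is

$$
L(S,w)=\frac1n\max_{W\subseteq\mathcal E,\ |W|\le w}I(\mathbf M_S;\mathbf Y_W).
$$

A code is *admissible* for the model $(\mathcal N,r)$ if it satisfies two conditions:

- ***decodability condition***: $\mathbf M_i$ is a function of $\mathbf Y_{\operatorname{In}(\rho_i)}$ for each $i$, and $\mathbf M$ is a function of $\mathbf Y_{\operatorname{In}(\tau)}$ for each $\tau\in T$;
- ***security condition***: $L([m],r)=0$.

The *secure capacity region* $\mathfrak R(\mathcal N,r)$ is the closure of the set of rates of admissible codes.

### C. Known Results

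An *$\omega$-dimensional linear network code* over a finite field $\mathbb F$ assigns a column vector $\vec h_e\in\mathbb F^\omega$ to each edge $e$. Unless $e$ leaves $\sigma$, the vector $\vec h_e$ must be a linear combination of the vectors on the edges entering the tail of $e$. Besides the max-flow min-cut theorem, our constructions use the following two results.

**Multicast theorem** [10]. *Suppose that each of $t$ receivers in a directed acyclic graph has minimum cut at least $\omega$ from the source, and that $|\mathbb F|>t$. Then there is an $\omega$-dimensional linear network code over $\mathbb F$ in which the vectors entering each receiver span $\mathbb F^\omega$. It can be found deterministically with polynomially many field operations.*

**Rado's theorem, defect form** [11], [12, Sec. 11.2]. *Let $\Lambda_1,\dots,\Lambda_N$ be subspaces of a finite-dimensional vector space over a finite field. Then*

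$$
\max_{v_1\in\Lambda_1,\dots,v_N\in\Lambda_N}\dim\langle v_1,\dots,v_N\rangle=\min_{J\subseteq[N]}\Big\{\dim\sum_{j\in J}\Lambda_j+N-|J|\Big\}.
$$

## III. Outer Bound on the Secure Capacity Region

For a tuple $R\ge0$, define

$$
\lambda(R;S,w)=\max_{A\subseteq S}\Big\{R_A-\big(c(A)-w\big)^+\Big\},\qquad
\kappa(R)=r\cdot\max_{A:\,c(A)>r}\frac{R_A}{c(A)-r},
$$

where $\kappa(R)=0$ if no set $A$ has $c(A)>r$. The choice $A=\emptyset$ shows that $\lambda\ge0$. Also, $\lambda$ is nondecreasing in $w$.

The first part of the next theorem is the cut argument of [1, Theorem 1], with the leakage retained. The second part applies the argument by which Cai and Yeung [4] bound the key size.

**Theorem 1.** *Consider a decodable code of rate $R$.*

1. *We have $R_A\le c(A)$ for all $A$, and $L(S,w)\ge\lambda(R;S,w)$ for all $S$ and $w$.*
2. *If the code is admissible for $(\mathcal N,r)$, then $R_A\le(c(A)-r)^+$ for all $A$, and the key rate is at least $\kappa(R)$.*

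*Proof.* Fix a nonempty set $A$. There is a set $C$ of $c(A)$ edges that separates from $\sigma$ either all of $\rho_A$ or one multicast sink. The vectors entering the separated sinks are functions of $\mathbf Y_C$, so $H(\mathbf M_A|\mathbf Y_C)=0$. Hence $R_A\le c(A)$.

Let $S\supseteq A$, and choose $W\subseteq C$ with $|W|=\min\{w,|C|\}$. Then

$$
I(\mathbf M_S;\mathbf Y_W)\ge H(\mathbf M_A)-H(\mathbf M_A|\mathbf Y_W)\ge nR_A-H(\mathbf Y_{C\setminus W})\ge n\Big(R_A-\big(c(A)-w\big)^+\Big).
$$

This proves the first part. Taking $S=[m]$ and $w=r$ gives the rate bound in the second part.

For the key rate we may assume $c(A)>r\ge1$. Let $W^*$ maximize $H(\mathbf Y_W)$ over the $r$-subsets $W$ of $C$, and put $\eta=H(\mathbf Y_{W^*})$. By the security condition,

$$
\eta=H(\mathbf Y_{W^*}|\mathbf M)\le H(\mathbf K),\qquad H(\mathbf Y_C)\ge H(\mathbf M_A,\mathbf Y_{W^*})=nR_A+\eta .
$$

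Han's inequality [13, Sec. 17.6] states that $H(\mathbf Y_C)/|C|$ is at most the average of $H(\mathbf Y_W)/r$ over the $r$-subsets $W$ of $C$. Therefore $nR_A+\eta\le c(A)\eta/r$, and so $H(\mathbf K)\ge nrR_A/(c(A)-r)$. ∎

The proof uses only entropies. It therefore also applies to nonuniform independent messages with $R_i=H(\mathbf M_i)/n$, as allowed in [1].

## IV. Linear Secure Network Coding

Consider an $\omega$-dimensional linear network code over an extension $\mathbb F$ of $\mathbb F_q$. If the source forms a row vector $\mathbf X\in\mathbb F^\omega$, then the edge $e$ carries $\mathbf X\vec h_e$. Let $\langle U\rangle$ denote the column space of a matrix $U$, and put

$$
H_W=\big[\vec h_e:e\in W\big],\qquad V_i=\big\langle H_{\operatorname{In}(\rho_i)}\big\rangle,\qquad V_A=\sum_{i\in A}V_i .
$$

The sink $\rho_i$ can compute $\mathbf X\vec b$ for every $\vec b\in V_i$. The following identity is the quantitative form of the security criterion in [3, Theorem 7]; see also [6].

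**Theorem 2.** *If $\mathbf X$ is uniform on $\mathbb F^\omega$ and $U$ is a matrix over $\mathbb F$ with $\omega$ rows, then*

$$
I(\mathbf XU;\mathbf XH_W)=\dim\big(\langle U\rangle\cap\langle H_W\rangle\big)\cdot\log|\mathbb F| .
$$

*Proof.* For any matrix $D$, the vector $\mathbf XD$ is uniform on the row space of $D$, so its entropy is $\operatorname{Rank}(D)\log|\mathbb F|$. Thus the mutual information is $\log|\mathbb F|$ times $\operatorname{Rank}U+\operatorname{Rank}H_W-\operatorname{Rank}[U\ H_W]$, which is the dimension of the intersection. ∎

Two standard observations let us work over large fields and with integer rates.

- *Extension fields.* Sending one symbol of $\mathbb F=\mathbb F_{q^n}$ on each edge gives a code of block length $n=\log|\mathbb F|$ over $\mathbb F_q$. Its rates, key rate and leakage are then counted in symbols of $\mathbb F$.
- *Parallel edges.* Let $\mathcal N^{(N)}$ be obtained by replacing each edge with $N$ parallel edges. Its cut function is $Nc$. A code of rate $NR$ on $\mathcal N^{(N)}$ is a code of rate $R$ on $\mathcal N$, and $w$ edges of $\mathcal N$ correspond to $Nw$ edges of $\mathcal N^{(N)}$. Multiplying $R$, $c$ and $w$ by $N$ multiplies $\lambda$ by $N$.

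## V. Construction of Linear Codes with Minimum Leakage

Fix an integer tuple $R\ge0$ with $R_A\le c(A)$ for all $A$. Put $\ell=R_{[m]}$ and $\omega=c([m])$. We may assume $\ell\ge1$. Let $\mathbb F$ be an extension of $\mathbb F_q$ with

$$
|\mathbb F|>2^{m+|\mathcal E|}+|T|.\tag{2}
$$

### A. Code Construction

We start from a code without security. For each nonempty $A\subseteq[m]$, add an auxiliary receiver. Join each $\rho_i$ with $i\in A$ to it by $\omega$ parallel edges, and join $\sigma$ to it by $\omega-c(A)$ parallel edges. There are at least $c(A)$ edge-disjoint paths from $\sigma$ to $\rho_A$, so this receiver has minimum cut at least $\omega$. The same is true of every multicast sink.

Apply the multicast theorem to all these receivers, and then delete the added nodes and edges. We obtain an $\omega$-dimensional linear network code on $\mathcal N$ in which the vectors entering each multicast sink span $\mathbb F^\omega$. The direct edges from $\sigma$ supplied at most $\omega-c(A)$ dimensions to the receiver for $A$, so

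$$
\dim V_A\ge c(A)\qquad\text{for all }A\subseteq[m].\tag{3}
$$

Next, split $[\ell]$ into consecutive blocks $J_1,\dots,J_m$ with $|J_i|=R_i$, and let $J_S=\bigcup_{i\in S}J_i$. We choose vectors $\vec b_1,\dots,\vec b_\ell$, and write $U_S=[\vec b_j:j\in J_S]$, so that

$$
\vec b_j\in V_i\qquad\text{for all }i\in[m],\ j\in J_i,\tag{4}
$$

$$
\operatorname{Rank}\,[U_S\ \ H_W]\ge\operatorname{Rank}H_W+R_S-\lambda(R;S,|W|)\qquad\text{for all }S\subseteq[m],\ W\subseteq\mathcal E.\tag{5}
$$

The existence of such vectors is proved in Section V-B.

Since $\lambda(R;[m],0)=0$, condition (5) with $S=[m]$ and $W=\emptyset$ shows that $\vec b_1,\dots,\vec b_\ell$ are linearly independent. Extend them to a basis of $\mathbb F^\omega$, and let $B=[\vec b_1\ \cdots\ \vec b_\omega]$. With $\mathbf M_i$ uniform on $\mathbb F^{R_i}$ and $\mathbf K$ uniform on $\mathbb F^{\omega-\ell}$, the source forms

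$$
\mathbf X=(\mathbf M_1\ \cdots\ \mathbf M_m\ \ \mathbf K)\,B^{-1}.
$$

Then $\mathbf X$ is uniform on $\mathbb F^\omega$, and $\mathbf XU_S=\mathbf M_S$ for every $S$.

**Verification of the Decodability Condition:** By (4), the sink $\rho_i$ can compute $\mathbf XU_{\{i\}}=\mathbf M_i$. Each multicast sink recovers $\mathbf X$, and hence $\mathbf M$.

**Verification of the Leakage:** Let $|W|\le w$. Since $\operatorname{Rank}U_S=R_S$, condition (5) gives

$$
\dim\big(\langle U_S\rangle\cap\langle H_W\rangle\big)=R_S+\operatorname{Rank}H_W-\operatorname{Rank}\,[U_S\ \ H_W]\le\lambda(R;S,w).
$$

By Theorem 2, $L(S,w)\le\lambda(R;S,w)$.

### B. The Existence of $\vec b_1,\dots,\vec b_\ell$ and the Required Field Size

We first satisfy (4) and (5) for one fixed pair $(S,W)$. Let $\overline V_A$ be the image of $V_A$ in the quotient space $\mathbb F^\omega/\langle H_W\rangle$. By (3),

$$
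\dim\overline V_A\ge\big(c(A)-|W|\big)^+ .
$$

For $i\in S$ and $j\in J_i$, put $\Lambda_j=\overline V_{\{i\}}$. Given $J\subseteq J_S$, let $A=\{i:J\cap J_i\ne\emptyset\}$. Then $A\subseteq S$, $|J|\le R_A$ and $\sum_{j\in J}\Lambda_j=\overline V_A$. Consequently,

$$
\dim\sum_{j\in J}\Lambda_j+R_S-|J|\ \ge\ R_S-\Big(R_A-\big(c(A)-|W|\big)^+\Big)\ \ge\ R_S-\lambda(R;S,|W|).
$$

By Rado's theorem, there are vectors satisfying (4) for which the image of $\langle U_S\rangle$ in the quotient has dimension at least $R_S-\lambda(R;S,|W|)$. This is (5) for the pair $(S,W)$.

We now treat all pairs together. For $j\in J_i$, write $\vec b_j$ as a linear combination of a basis of $V_i$ with indeterminate coefficients, using different indeterminates for different $j$. By the previous paragraph, for each pair $(S,W)$ the matrix $[U_S\ H_W]$ has a minor that is a nonzero polynomial and whose order is the right-hand side of (5). (A minor of order zero is $1$.)

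Each indeterminate occurs in only one column, so this minor has degree at most one in it. The product of the chosen minors is therefore a nonzero polynomial of degree at most $2^{m+|\mathcal E|}<|\mathbb F|$ in each indeterminate. Such a polynomial is nonzero at some point with coordinates in $\mathbb F$. At that point, (4) and (5) hold for all pairs.

If only the security condition at level $r$ is needed, it suffices to use the pairs $([m],W)$ with $|W|\le r$. In that case (2) can be relaxed to $|\mathbb F|>\max\big\{2^m+|T|,\ \sum_{w\le r}\binom{|\mathcal E|}{w}\big\}$.

### C. The Minimum Leakage and the Secure Capacity Region

**Theorem 3.** *Let $R\ge0$ be a rational tuple with $R_A\le c(A)$ for all $A$. There is a decodable linear code of rate $R$ such that*

$$
L(S,w)=\max_{A\subseteq S}\Big\{R_A-\big(c(A)-w\big)^+\Big\}\qquad\text{for all }S\subseteq[m]\text{ and all }w\ge0 .
$$

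*No decodable code of rate $R$, linear or not, has smaller leakage for any pair $(S,w)$.*

*Proof.* Choose $N$ such that $NR$ is an integer tuple, and apply the construction above on $\mathcal N^{(N)}$. Viewed on $\mathcal N$, the resulting code has $L(S,w)\le\lambda(R;S,w)$. Theorem 1 gives the reverse inequality for every decodable code. ∎

**Theorem 4.** *For every network $\mathcal N$ and every security level $r$,*

$$
\mathfrak R(\mathcal N,r)=\Big\{R\ge0:\ R_A\le\big(c(A)-r\big)^+\text{ for all }A\subseteq[m]\Big\}.
$$

*Every rational point is achieved exactly by a linear code. In particular, the outer bound (1) is tight.*

*Proof.* The converse is Theorem 1. Every rational point $R$ of the right-hand side has $R_A\le c(A)$ for all $A$ and $\lambda(R;[m],r)=0$, so the code of Theorem 3 is admissible. The right-hand side is a polytope defined by inequalities with integer coefficients, so its rational points are dense in it. ∎

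Since one code is optimal for all pairs $(S,w)$, the same proof covers any list of security requirements.

**Corollary 5.** *Replace the security condition by $L(S_t,r_t)=0$ for $t=1,\dots,k$. Put $r(A)=\max\{r_t:A\subseteq S_t\}$, with $r(A)=0$ if there is no such $t$. Then the capacity region is*

$$
\Big\{R\ge0:\ R_A\le\big(c(A)-r(A)\big)^+\text{ for all }A\subseteq[m]\Big\}.
$$

*Proof.* These inequalities say exactly that $R_A\le c(A)$ for all $A$ and $\lambda(R;S_t,r_t)=0$ for all $t$. Apply Theorems 1 and 3. ∎

### D. An Example

**Example 1.** Let $m=3$, $r=1$, $q=3$ and $T=\emptyset$. The source has two edges to a relay $v_1$ and one edge to each of the relays $v_2$ and $v_3$. The relay $v_1$ has one edge to each sink, $v_2$ has one edge to each of $\rho_1$ and $\rho_2$, and $v_3$ has one edge to $\rho_3$. Then

$$
c(\{i\})=2,\qquad c(\{1,2\})=3,\qquad c(\{1,3\})=c(\{2,3\})=c([3])=4 .
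$$

In a separable network, $c(A)=\sum_{J:\,J\cap A\ne\emptyset}a_J$ for some numbers $a_J\ge0$ [2]. Here inclusion–exclusion would give $a_{[3]}=6-11+4=-1$, so this network is not separable.

By Theorem 4, the rate $(1,1,1)$ is achievable. Let the source send $X_1,X_2$ to $v_1$, $X_3$ to $v_2$, and $X_4$ to $v_3$. Let $v_1$ send $X_1$, $X_2$ and $X_1+X_2$ to $\rho_1$, $\rho_2$ and $\rho_3$, respectively, and let the other relays forward their symbols. Writing $\vec e_1,\dots,\vec e_4$ for the unit vectors, choose

$$
\vec b_1=\vec e_1-\vec e_3,\qquad\vec b_2=\vec e_2-\vec e_3,\qquad\vec b_3=\vec e_4-\vec e_1-\vec e_2,\qquad\vec b_4=\vec e_3 .
$$

This gives

$$
\mathbf X=(M_1+K,\ \ M_2+K,\ \ K,\ \ M_1+M_2+M_3+2K).
$$

Each sink recovers its message by subtracting one of its two symbols from the other. The coefficient of $K$ is nonzero on every edge, so the code is secure. Note that $\rho_3$ removes the key without ever learning it.

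## VI. A Deterministic Polynomial-Time Construction

The construction of Section V involves exponentially many sets $A$ and $W$. In this section we avoid enumerating them, and we obtain an additional privacy property.

**Theorem 6.** *Fix $q$. Let $r\ge1$, and let $R\ne0$ be an integer point of $\mathfrak R(\mathcal N,r)$. An admissible linear code of rate $R$ and key rate $r$ can be constructed deterministically in time polynomial in the size of $\mathcal N$. Its block length is at most $\nu(R_{[m]}+r)(r+1)$, where $\nu$ is the least integer with $q^\nu>m+|T|$. Moreover,*

$$
I\big(\mathbf M_{[m]\setminus\{i\}};\mathbf Y_{\operatorname{In}(\rho_i)}\big)=0\qquad\text{for every }i\in[m].\tag{6}
$$

The proof occupies Sections VI-A and VI-B. A sink with $R_i=0$ is sent zeros and ignored, so we assume that all $R_i\ge1$. In this section, put $\ell=R_{[m]}$, $\omega=\ell+r$ and $\mathbb F=\mathbb F_{q^\nu}$. Since $R_A>0$ for nonempty $A$, Theorem 1 gives

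$$
\operatorname{mincut}(\sigma,\rho_A)\ge R_A+r\qquad\text{for all nonempty }A\subseteq[m].\tag{7}
$$

It also shows that every multicast sink has minimum cut at least $\omega$, and that $\omega\le|\mathcal E|$.

### A. Reduction to a Multicast Problem

**Lemma 7.** *In deterministic polynomial time one can find an $\omega$-dimensional linear network code over $\mathbb F$, together with matrices $U_j\in\mathbb F^{\omega\times R_j}$ and $Z_j\in\mathbb F^{\omega\times r}$ for $j\in[m]$, such that:*

1. *$[U_1\ \cdots\ U_m\ \ Z_j]$ is invertible for every $j$;*
2. *$V_j=\langle E_j\rangle$ for every $j$, where $E_j=[U_j\ \ Z_j]$;*
3. *the vectors entering each multicast sink span $\mathbb F^\omega$.*

*Proof.* We first claim that any graph satisfying (7) contains, for each $j$, a family $\mathcal P_j$ of $\omega$ edge-disjoint paths from $\sigma$ such that $R_j+r$ of them end at $\rho_j$ and $R_i$ of them end at $\rho_i$ for each $i\ne j$.

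To see this, join each sink $\rho_i$ to a new node by the prescribed number of parallel edges. Consider a partition of the nodes that separates $\sigma$ from the new node, and let $A$ index the sinks on the side of the new node. If $A=\emptyset$, then all $\omega$ new edges cross the partition. Otherwise, by (7), at least $(R_A+r)+\sum_{i\notin A}R_i=\omega$ edges cross it. A maximum flow therefore uses all the new edges and gives $\mathcal P_j$.

Next we prune the graph. For $j=1,\dots,m$ in turn, find $\mathcal P_j$ in the current graph and delete the edges entering $\rho_j$ that $\mathcal P_j$ does not use. Each such step preserves (7):

- If $j\in A$, then $R_A+r$ paths of $\mathcal P_j$ end in $\rho_A$, and they all survive.
- If $j\notin A$, then no path to $\rho_A$ uses a deleted edge, because $\rho_j$ has no output edges.

For the latter reason the multicast sinks are also unaffected. After pruning, each $\rho_j$ has exactly $R_j+r$ input edges. The deleted edges will carry zero.

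Now add nodes $u_1,\dots,u_m$ and receivers $\tau_1,\dots,\tau_m$ to the pruned graph. For all $i$ and $j$, add $R_i$ parallel edges from $\rho_i$ to $u_i$, $R_i$ parallel edges from $u_i$ to $\tau_j$, and $r$ parallel edges from $\rho_j$ to $\tau_j$. By the claim, applied to the pruned graph, there are $\omega$ edge-disjoint paths from $\sigma$ to each $\tau_j$. Apply the multicast theorem to the $m+|T|$ receivers in $\{\tau_1,\dots,\tau_m\}\cup T$. This gives property 3.

Let $U_i$ consist of the vectors on the edges from $\rho_i$ to $u_i$, and let $Z_j$ consist of those on the edges from $\rho_j$ to $\tau_j$. Every vector entering $\tau_j$ lies in the column space of the square matrix $[U_1\ \cdots\ U_m\ Z_j]$, which proves property 1. In particular, $E_j$ has rank $R_j+r$. Its columns lie in $V_j$, and $\dim V_j\le R_j+r$ by the pruning. This proves property 2. ∎

### B. Choice of the Key Matrix

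Define $P\in\mathbb F^{\ell\times\omega}$ and $G_0\in\mathbb F^{r\times\omega}$ by

$$
\begin{bmatrix}P\\G_0\end{bmatrix}=[U_1\ \cdots\ U_m\ \ Z_1]^{-1}.
$$

Then $P[U_1\ \cdots\ U_m]=I_\ell$ and $G_0U_j=0$ for all $j$. Multiplying the matrix in property 1 by this inverse gives an invertible block triangular matrix with diagonal blocks $I_\ell$ and $G_0Z_j$. Hence every $G_0Z_j$ is invertible.

We will add the key to the source vector in the form $\mathbf KG$ for an $r\times\omega$ matrix $G$. Decodability is controlled by the square matrix of order $\ell+mr$

$$
\Phi(G)=\begin{bmatrix}PE_1&PE_2&\cdots&PE_m\\GE_1&0&\cdots&0\\0&GE_2&\cdots&0\\\vdots&&\ddots&\vdots\\0&0&\cdots&GE_m\end{bmatrix}.
$$

The matrix $\Phi(G_0)$ is invertible. Indeed, write a vector in its kernel as blocks $(\vec y_j,\vec z_j)$, matching $E_j=[U_j\ Z_j]$. The lower block rows give $G_0Z_j\vec z_j=0$, so $\vec z_j=0$ for all $j$. The top block row then gives $\vec y_j=0$ for all $j$.

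The matrix $G_0$ need not provide security. We therefore perturb it by a generator matrix of a Gabidulin code, the tool used in [7] for secure multicast. Let $Q=|\mathbb F|$, let $\mathbb F'$ be the extension of $\mathbb F$ of degree $\omega$, and let $\beta_1,\dots,\beta_\omega$ be a basis of $\mathbb F'$ over $\mathbb F$. Put

$$
\Gamma=\Big[\beta_b^{\,Q^{a-1}}\Big]_{1\le a\le r,\ 1\le b\le\omega}.
$$

Let $\mathbb F''=\mathbb F'(\gamma)$ be the extension of $\mathbb F'$ of degree $r+1$.

The polynomial $\det\Phi(G_0+x\Gamma)\in\mathbb F'[x]$ has degree at most $mr$, and it is nonzero at $x=0$. Also, $|\mathbb F'|\ge2^{m+r}>mr$. By trying at most $mr+1$ elements $a\in\mathbb F'$, we find $\theta=\gamma+a$ that is not a root. Fix

$$
G=G_0+\theta\,\Gamma .
$$

Then $\Phi(G)$ is invertible. We also have

$$
GH\text{ is invertible for every }H\in\mathbb F^{\omega\times r}\text{ of rank }r.\tag{8}
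$$

To prove (8), put $(\alpha_1,\dots,\alpha_r)=(\beta_1,\dots,\beta_\omega)H$. These elements are linearly independent over $\mathbb F$. Since the entries of $H$ lie in $\mathbb F$, we have $\Gamma H=[\alpha_b^{Q^{a-1}}]$. Such a Moore matrix is invertible [14, Lemma 3.51]. Hence $\det(G_0H+x\Gamma H)$ is a polynomial over $\mathbb F'$ of degree exactly $r$. The element $\theta$ has degree $r+1$ over $\mathbb F'$, so it is not a root. This proves (8).

We now define the code over $\mathbb F''$. The rows of $\Phi(G)$ are linearly independent, so each $GE_j$ has rank $r$. Let the $R_j$ columns of $D_j$ be a basis of the kernel of $GE_j$, and put

$$
U=[E_1D_1\ \cdots\ E_mD_m].
$$

Then $GU=0$. The $\ell\times\ell$ matrix $PU$ is invertible. Indeed, if $PU\vec y=0$ for a vector with blocks $\vec y_1,\dots,\vec y_m$, then the vector with blocks $D_j\vec y_j$ lies in the kernel of $\Phi(G)$, which forces $\vec y=0$.

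Take $\mathbf M_j$ uniform on $(\mathbb F'')^{R_j}$ and $\mathbf K$ uniform on $(\mathbb F'')^r$. The source forms

$$
\mathbf X=\mathbf M\,(PU)^{-1}P+\mathbf KG,\tag{9}
$$

and the network applies the code of Lemma 7 to $\mathbf X$.

**Verification of the Decodability Condition:** By (9), $\mathbf XU=\mathbf M$. The sink $\rho_j$ knows $\mathbf XE_j$ and computes $\mathbf XE_jD_j=\mathbf M_j$. Each multicast sink recovers $\mathbf X$, and hence $\mathbf M$.

**Verification of the Security Condition:** Let $|W|\le r$. The matrix $H_W$ has entries in $\mathbb F$, so there is $H\in\mathbb F^{\omega\times r}$ of rank $r$ with $\langle H_W\rangle\subseteq\langle H\rangle$. Then $\mathbf Y_W$ is a function of $\mathbf XH$. By (8) and (9), $\mathbf XH$ is uniform given any value of $\mathbf M$. Thus $I(\mathbf M;\mathbf Y_W)=0$.

**Verification of the Privacy Condition (6):** Choose $D_j'$ with $GE_jD_j'=I_r$. Then $[D_j\ D_j']$ is invertible. By property 2, everything that $\rho_j$ receives is a function of $\mathbf XE_j$, and hence of the pair

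$$
\mathbf XE_jD_j=\mathbf M_j,\qquad\mathbf XE_jD_j'=\mathbf K+\mathbf M(PU)^{-1}PE_jD_j' .
$$

The second component is independent of $\mathbf M$. The pair is therefore independent of $\mathbf M_{[m]\setminus\{j\}}$.

Finally, the block length is $[\mathbb F'':\mathbb F_q]=\nu\omega(r+1)$, and the key rate is $r$. The algorithm computes $m$ maximum flows, one multicast code, and polynomially many determinants, kernels and inverses of polynomial size. In fixed characteristic, the extension fields can be constructed deterministically in time polynomial in their degrees [15]. This completes the proof of Theorem 6. ∎

### C. The Minimum Key Rate

**Corollary 8.** *Let $r\ge1$, and let $R$ be a rational point of $\mathfrak R(\mathcal N,r)$. The least key rate of an admissible code of rate $R$ is*

$$
\kappa(R)=r\cdot\max_{A:\,c(A)>r}\frac{R_A}{c(A)-r}.
$$

*It is attained by a linear code that also satisfies (6). In particular, requiring (6) does not reduce the secure capacity region.*

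*Proof.* The lower bound is Theorem 1, and the case $R=0$ is trivial. Otherwise $\mu=\kappa(R)/r$ is a rational number in $(0,1]$, and $R/\mu\in\mathfrak R(\mathcal N,r)$ by Theorem 4. Choose $N$ such that $NR/\mu$ is an integer tuple. Theorem 6, applied to $\mathcal N^{(N)}$ with security level $Nr$, gives an admissible code on $\mathcal N$ with rate $R/\mu$ and key rate $r$ that satisfies (6).

Write $\mu=a/b$. In $b$ consecutive blocks, run $a$ independent copies of this code and send zeros in the remaining blocks. The resulting code is admissible, satisfies (6), and has rate $R$ and key rate $\mu r$. ∎

## VII. Comparison with Earlier Constructions

In a *two-layer network*, the source has one edge to each of several relays, and each sink is connected to a subset of the relays. For these networks, the scheme of [1], [2] first fixes a Vandermonde key matrix and then looks for decoding vectors that cancel the key. Following [3], Section V chooses the decoding vectors first. The next example shows why the order matters: an MDS key matrix that is fixed in advance can fail.

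**Example 2.** Take six relays indexed by the nonzero elements $\alpha$ of $\mathbb F_7$. For $i=1,2,3$, connect $\rho_i$ to all the relays except $\pm i$. Let $r=3$ and $T=\emptyset$. Then $c(A)=4$ for $|A|=1$ and $c(A)=6$ for $|A|\ge2$, so $(1,1,1)\in\mathfrak R(\mathcal N,3)$.

Suppose that relay $\alpha$ forwards a linear function of the messages plus $K_0+K_1\alpha+K_2\alpha^2$. The vectors that cancel the key are exactly $(\alpha f(\alpha))_\alpha$ with $\deg f\le2$. The decoding vector of $\rho_i$ must vanish at $\pm i$, so its polynomial $f$ is a multiple of $x^2-i^2$. These three polynomials are linearly dependent. Hence three independent message symbols cannot be delivered with this key matrix.

For two-layer networks, the inequalities (7) are the support conditions of Dau, Song and Yuen [16] for generator matrices of MDS codes. In that special case, a suitable key matrix can also be obtained from the GM-MDS theorem [17], [18] or from its rank-metric version [19]. The pruning in Lemma 7 is a network counterpart of the reduction of supports in [16]. In a general network, the sinks receive arbitrary subspaces and the wiretapper sees coded symbols, so support conditions no longer describe the problem.

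Three other lines of work are related. The leakage of linear codes for secure *multicast* is studied in [6], [20], [21]. Privacy among users who read from fixed sets of storage nodes, with no external wiretapper, is studied in [22], [23]. Finally, Dikaliotis et al. [24] obtained a region of the same shape as (1), with $2z$ in place of $r$, for correcting $z$ errors in a network with several sources.

## VIII. Conclusion

We have shown that the cut-set bound of Agarwal, Cardone and Fragouli is the secure capacity region of single-source multiple unicast, for all networks, numbers of sinks and security levels. We also determined the minimum leakage of every subset of the messages and the minimum key rate. Every integer point of the region is achieved by a code that can be constructed deterministically in polynomial time and that keeps the messages private among the sinks.

Two assumptions of the model cannot simply be dropped. If intermediate nodes may generate keys, then even the single-sink problem is as hard as general multiple-unicast network coding [8]. If the edge capacities are unequal or the wiretap sets are restricted, then the cut-set bound can fail to be tight [9]. Our privacy guarantee concerns each sink on its own, and we leave open the region when sinks collude with one another or with the wiretapper.
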